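# Two-sided stability estimates for phase retrieval from local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Daubechies, Dym and Lu bounded the stability constant of phase retrieval at a signal by the connectivity of a weighted graph. We replace their upper bounds by a two-sided estimate for the entire modulus of continuity, over ℝ and ℂ and for all $1\le p<\infty$. We also weaken their local hypothesis enough to cover the Gabor transform with plain $L^p$ data. There we determine the modulus of continuity at every signal up to a factor $\varepsilon^{-o(1)}$. For signals with locally bounded zero count, we prove that Lipschitz stability is equivalent to a Poincaré inequality.

## 1. Introduction

Let $X$ be a subspace of an $L^p$ space over $\mathbb F\in\{\mathbb R,\mathbb C\}$, with $1\le p<\infty$. Its elements are the linear measurements of signals. Put $\mathbb T=\{\xi\in\mathbb F:|\xi|=1\}$ and
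$$d(f,g)=\min_{\xi\in\mathbb T}\|g-\xi f\|,\qquad \delta(f,g)=\big\||f|-|g|\big\|.$$
The *modulus of continuity* and the *stability constant* at $f$ are
$$\omega_f(\varepsilon)=\sup\{d(f,g):g\in X,\ \delta(f,g)\le\varepsilon\},\qquad C(f)=\sup_{\varepsilon>0}\omega_f(\varepsilon)/\varepsilon .$$

### Previous results

Cheng, Daubechies, Dym and Lu [1] introduced locally stable and conditionally connected (LSCC) measurement schemes. They attach to $f$ a weighted graph with Cheeger constant $h$ and algebraic connectivity $\lambda$. Their Theorems 2.7 and 2.9 state that
$$C(f)\lesssim 1+h^{-1/p}\quad(\mathbb F=\mathbb R),\qquad C(f)\lesssim1+\lambda^{-1/2}\quad(\mathbb F=\mathbb C,\ p=2).$$
These bounds are sharp on a family of examples [1, 7]. They give no information when $h=0$, as happens for polynomially decaying signals.

Führ and Getter [2] introduced a kernel Cheeger constant in reproducing kernel Hilbert spaces. It bounds $C(f)$ on both sides over ℝ, and from below over ℂ.

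For the Gabor transform, the connectivity bounds of [3, 4] measure the data in Sobolev norms. With $L^2$ spectrogram data, Grohs and Rathmair [5] obtained Hölder exponent $1/2$ on bounded domains. Bertolini, de Dios Pont, Pineau, Ramos and Taylor [6] found the first points of Lipschitz stability in plain $L^2$: the finite Hermite expansions. Their theorem covers all Hermite windows and all dimensions. Unstable signals are dense [4, 8].

### What is new

1. **Theorem 1** bounds $\omega_f(\varepsilon)$ in every LSCC scheme, over both fields, for all $p$ and all $\varepsilon$, including when $h=0$. It contains both theorems of [1], up to absolute constants.
2. Under a gluing condition, which holds for windowed measurements, there is a **matching lower bound at every signal and every noise level**. This gives the exact Hölder exponents for polynomial decay.
3. Uniform local stability is replaced by a weaker condition. Under gluing, this condition together with $h>0$ is necessary and sufficient for $C(f)<\infty$.
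4. **Theorem 2** applies this to the Gabor transform, with Gaussian window in dimension one. It gives a nearly sharp modulus at every signal, a converse to the Poincaré-type bounds of [3, 4], and a characterization of Lipschitz stability on a class containing all finite sums of time-frequency shifted Hermite functions.

## 2. Results

### 2.1 The general theorem

A *scheme* consists of a countable graph $(V,E)$, measure spaces $\Omega_v$ for $v\in V$, a subspace $X\subset L^p(\bigsqcup_v\Omega_v;\mathbb F)$, and seminorms $\|\cdot\|_e$ on $X$ for $e\in E$. Writing $\|g\|_v=\|g\|_{L^p(\Omega_v)}$, we require
$$\sum_{e\ni v}\|g\|_e^p\le K^p\|g\|_v^p\qquad(g\in X,\ v\in V).\tag{E}$$

Fix $0\ne f\in X$. Define weights $w_v=\|f\|_v^p$ and $w_e=\|f\|_e^p$. For $\theta:V\to\mathbb C$ put
$$\|\theta\|_w^p=\sum_vw_v|\theta_v|^p,\qquad \mathcal E(\theta)^p=\sum_{e=\{u,v\}\in E}w_e|\theta_u-\theta_v|^p .$$
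The Cheeger constant is $h=\inf\{w(\partial S)/w(S):0<w(S)\le w(V)/2\}$. For $p=2$, $\lambda$ is the largest constant such that $\lambda\min_c\|\theta-c\|_w^2\le\mathcal E(\theta)^2$ on $\ell^2(w)$.

Call $\theta$ *admissible* if $w(\{\theta\neq0\})\le w(V)/2$ and its values lie in $\{0,1\}$ when $\mathbb F=\mathbb R$, or in $[0,1]$ when $\mathbb F=\mathbb C$. Define
$$\Lambda(\varepsilon)=\sup\{\|\theta\|_w:\theta\text{ admissible},\ \mathcal E(\theta)\le\varepsilon\},\qquad P=\sup_{\varepsilon>0}\Lambda(\varepsilon)/\varepsilon .$$
Over ℝ, $\Lambda$ is an isoperimetric profile. Over ℂ, it encodes a weak Poincaré inequality in the spirit of [9]. In the complex case, replacing $\theta$ by $\theta/t$ shows that
$$\Lambda(t\varepsilon)\le t\Lambda(\varepsilon)\qquad(t\ge1).\tag{1}$$

The *local distance* is
$$\ell(f,g)=\Big(\sum_v\min_{\xi\in\mathbb T}\|g-\xi f\|_v^p\Big)^{1/p},$$
so $\delta\le\ell\le d$. We consider three conditions at $f$.

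- **(L) Local stability.** $\ell(f,g)\le C_0\delta(f,g)$ for all $g\in X$.
- **(W) Weak local stability.** For each $\tau>0$ there is $C_\tau$ such that $\ell(f,g)\le C_\tau\delta(f,g)+\tau d(f,g)$ for all $g\in X$.
- **(G) Gluing.** There is $L>0$ such that, for each $\xi:V\to\mathbb T$, some $g\in X$ satisfies $\big(\sum_v\|g-\xi_vf\|_v^p\big)^{1/p}\le L\,\mathcal E(\xi)$.

Every LSCC scheme is a scheme satisfying (L) at every signal. In the notation of [1], take $\Omega_v=\Phi_v$, $X=\Phi(\mathcal B)$, $\|\Phi(g)\|_e=\|\Psi_e(g)\|_p$ and $K=C_1D^{1/p}$. As in the proofs of [1], a functional is counted once for each $\Phi_v$ containing it.

**Theorem 1.** *In any scheme, the following hold at each $f\ne0$.*

**(a)** *For all $g\in X$, $\;d(f,g)\le\ell(f,g)+16\Lambda(K\ell(f,g))$. Hence (L) implies*
$$\omega_f(\varepsilon)\le C_0\varepsilon+16\Lambda(KC_0\varepsilon),\qquad C(f)\le C_0(1+16KP).$$

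**(b)** *Condition (G) implies*
$$\omega_f(\varepsilon)\ge\frac13\Big(\varepsilon+\Lambda\Big(\frac{\varepsilon}{\pi L}\Big)\Big),\qquad C(f)\ge\frac13\Big(1+\frac{P}{\pi L}\Big).$$

**(c)** *Over ℝ, $P=h^{-1/p}$. Over ℂ, $h^{-1/p}\le P\le pK^{p-1}/h$, and for $p=2$ also $\lambda^{-1}\le P^2\le2\lambda^{-1}$.*

**(d)** *If (W) holds and $h>0$, then $C(f)<\infty$. Under (G) the converse holds.*

Some hypothesis is needed in (b), because deleting all edges preserves the LSCC axioms and leaves $C(f)$ unchanged.

### 2.2 The Gabor transform

Let $d\mu=e^{-p|z|^2/2}dA$ on ℂ, and let $\mathcal F^p$ be the space of entire functions in $L^p(\mu)$. Through the Bargmann transform, Gabor phase retrieval with $L^p$ data is phase retrieval in $\mathcal F^p$.

Write $D(a,r)$ for an open disc, and $D_r=D(0,r)$. Take $V=\mathbb Z+i\mathbb Z$ and $\Omega_v=(D(v,2),\mu)$. Join two vertices when their discs overlap, and let $\|\cdot\|_e$ be the $L^p(\mu)$ norm on the overlap.

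Each point lies in between 1 and 16 of the discs. Thus (E) holds with $K=16^{1/p}$, and the norm of the scheme is equivalent to that of $L^p(\mu)$. By (1), either norm may be used in Theorem 2.

Let $\Pi$ be the best constant in the Poincaré inequality
$$\inf_{c\in\mathbb R}\|(\theta-c)F\|_{L^p(\mu)}\le\Pi\,\|F\nabla\theta\|_{L^p(\mu)},$$
where $\theta$ is real, smooth and bounded, with bounded gradient.

Call $F$ *$M$-tame* if for each $a\in\mathbb C$ there is $\alpha\in\mathbb C$ such that $U(z)=F(a+z)e^{-\alpha z}$ satisfies $\sup_{D_7}|U|\le M\sup_{D_1}|U|$.

**Theorem 2.** *Let $F\in\mathcal F^p$ with $\|F\|=1$.*

**(a)** *For all $\eta>0$ and $0<\varepsilon\le1$,*
$$c_p\,(\varepsilon+\Lambda(\varepsilon))\le\omega_F(\varepsilon)\le C_{p,\eta}\,\varepsilon^{-\eta}(\varepsilon+\Lambda(\varepsilon)).$$
*Moreover, $1+P\lesssim_p1+\Pi\lesssim_pC(F)$.*

**(b)** *Suppose the number of zeros of $F$ in a unit disc, counted with multiplicity, is bounded independently of the disc. Then*
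$$C(F)<\infty\iff\Pi<\infty\iff h>0 .$$

**(c)** *If $F$ is $M$-tame, then $\omega_F(\varepsilon)\asymp\varepsilon+\Lambda(\varepsilon)$ for all $\varepsilon>0$, and $C(F)\asymp1+\Pi\asymp1+P$. The constants depend only on $p$ and $M$.*

**(d)** *If $F=\sum_{j=1}^nQ_j(z)e^{\alpha_jz}$ with polynomials $Q_j$, then $F$ is tame and $C(F)<\infty$.*

By (a), the graph determines the supremum of the valid Hölder exponents at every signal. In particular, $h>0$ gives every exponent below 1. The functions in (d) correspond to finite linear combinations of time-frequency shifted Hermite functions. The case $p=2$, $n=1$, $\alpha_1=0$ is the one-dimensional Gaussian-window theorem of [6].

The upper constants in (b)–(d) come from compactness and are not explicit. We do not determine whether the zero hypothesis in (b) can be dropped.

## 3. Proof of Theorem 1

We first record an elementary fact. If $\theta$ equals a constant $a$ outside a set $S$ with $w(S)\le w(V)/2$, then
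$$\|\theta-a\|_w\le2\|\theta-c\|_w\qquad\text{for all }c\in\mathbb C.\tag{2}$$
Indeed, $\|\theta-c\|_w^p\ge\sum_{v\in S}w_v(|\theta_v-c|^p+|a-c|^p)\ge2^{1-p}\|\theta-a\|_w^p$.

**(a)** Write $\ell=\ell(f,g)$, and let $\xi_v\in\mathbb T$ minimize $\|g-\xi_vf\|_v$. As in [1, Lemma 4.1], each edge $e=\{u,v\}$ satisfies
$$|\xi_u-\xi_v|\,\|f\|_e\le\|g-\xi_uf\|_e+\|g-\xi_vf\|_e .$$
Summing $p$-th powers and using (E) gives $\mathcal E(\xi)\le2K\ell$. Also, for each $\zeta\in\mathbb T$,
$$d(f,g)\le\|g-\zeta f\|\le\ell+\|\xi-\zeta\|_w .$$

Over ℝ, choose $\zeta$ with $w(\{\xi\ne\zeta\})\le w(V)/2$. Then $\theta=|\xi-\zeta|/2$ is admissible and $\mathcal E(\theta)\le K\ell$. Hence $\|\xi-\zeta\|_w\le2\Lambda(K\ell)$.

Over ℂ, let $m_1,m_2\in[-1,1]$ be $w$-medians of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$, and put $c=m_1+im_2$. The four functions
$$\tfrac12(\operatorname{Re}\xi-m_1)_\pm,\qquad\tfrac12(\operatorname{Im}\xi-m_2)_\pm$$
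are admissible and have $\mathcal E\le K\ell$. Hence $\|\xi-c\|_w\le8\Lambda(K\ell)$. Let $\zeta$ be a point of $\mathbb T$ nearest to $c$. Then $|\xi_v-\zeta|\le2|\xi_v-c|$ for every $v$, so $\|\xi-\zeta\|_w\le16\Lambda(K\ell)$.

**(b)** The test signals generalize the sign flips of [7] and the rotating phases of [1, Proposition 3.3].

Taking $g=(1+\varepsilon/\|f\|)f$ shows that $\omega_f(\varepsilon)\ge\varepsilon$.

Now let $\theta$ be admissible with $\mathcal E(\theta)\le\varepsilon/(\pi L)$. Over either field, $\xi=e^{i\pi\theta}$ takes values in $\mathbb T$. It satisfies $\mathcal E(\xi)\le\varepsilon/L$ and $|\xi-1|\ge2\theta$. The signal $g$ supplied by (G) has $\delta(f,g)\le\varepsilon$. By (2), for each $\zeta\in\mathbb T$,
$$\|g-\zeta f\|\ge\|\xi-\zeta\|_w-\varepsilon\ge\tfrac12\|\xi-1\|_w-\varepsilon\ge\|\theta\|_w-\varepsilon .$$
Thus $\Lambda(\varepsilon/(\pi L))\le\omega_f(\varepsilon)+\varepsilon\le2\omega_f(\varepsilon)$. Adding $\varepsilon\le\omega_f(\varepsilon)$ proves (b).

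**(c)** Testing with indicator functions gives $P=h^{-1/p}$ over ℝ and $P\ge h^{-1/p}$ over ℂ.

For the upper bound we use Cheeger's classical argument. Let $\theta$ be admissible. Apply the definition of $h$ to the sets $\{\theta^p>t\}$ and integrate in $t$. Hölder's inequality and (E) then give
$$h\|\theta\|_w^p\le\sum_ew_e|\theta_u^p-\theta_v^p|\le p\,\mathcal E(\theta)\,(K\|\theta\|_w)^{p-1}.\tag{3}$$
So $P\le pK^{p-1}/h$.

Let $p=2$. For admissible $\theta$, Cauchy–Schwarz gives $\min_c\|\theta-c\|_w^2\ge\frac12\|\theta\|_w^2$, so $P^2\le2/\lambda$.

Conversely, let $\theta\in\ell^2(w)$ be real with median $m$. Truncation, scaling and monotone convergence give $\|(\theta-m)_\pm\|_w\le P\,\mathcal E((\theta-m)_\pm)$. Adding squares yields $\|\theta-m\|_w^2\le P^2\mathcal E(\theta)^2$. Treating real and imaginary parts separately gives $1/\lambda\le P^2$.

**(d)** If $h>0$, then $P<\infty$. By (a) and (W),
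$$d\le(1+16KP)(C_\tau\delta+\tau d).$$
Take $\tau=1/(2+32KP)$ and absorb the last term.

Conversely, suppose $C(f)<\infty$. Then $\ell\le d\le C(f)\delta$, which gives (W). Under (G), parts (b) and (c) give $h>0$. ∎

## 4. Windowed measurements and exact Hölder exponents

Let $J$ be countable, and let $I_v\subset J$ be finite windows. Assume that each set $V_j=\{v:j\in I_v\}$ is nonempty, induces a connected subgraph, and has at most $m$ elements.

Let $\Phi_v$ be linear measurement maps on $\mathbb F^{I_v}$ with $A\|x\|_p\le\|\Phi_vx\|_p\le B\|x\|_p$, each doing phase retrieval with stability constant $C_0$. A signal $x\in\ell^p(J)$ has measurements $(\Phi_v(x|_{I_v}))_v$ and edge seminorms $\|x|_{I_u\cap I_v}\|_p$.

This includes the finite model of [1, Example 3.1]. It also includes the shift-invariant model of [1, Example 3.4] whenever the index set $K_0$ there is connected in the lattice, as it is for tensor-product B-splines. For other generators, it suffices to join all overlapping windows.

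**Proposition 3.** *Such a scheme satisfies (E), (L) and (G) at every nonzero signal, with $K=m^{1/p}/A$ and $L=Bm$. Hence both bounds of Theorem 1 hold, and $C(f)\asymp1+P$ uniformly in $f$.*

*Proof.* Condition (L) is assumed. Condition (E) holds because each coordinate lies in at most $m$ windows.

For (G), let $f$ be the measurements of $x$. Choose $v(j)\in V_j$ for each $j$, and let $g$ be the measurements of $y_j=\xi_{v(j)}x_j$. Join each $v\in V_j$ to $v(j)$ by a simple path inside $V_j$. Then
$$\begin{aligned}\sum_v\|g-\xi_vf\|_v^p&\le B^p\sum_j|x_j|^p\sum_{v\in V_j}|\xi_{v(j)}-\xi_v|^p\\&\le B^pm^p\sum_j|x_j|^p\sum_{\{u,v\}\in E,\ u,v\in V_j}|\xi_u-\xi_v|^p=(Bm)^p\,\mathcal E(\xi)^p.\qquad∎\end{aligned}$$

**Sharpness for every graph.** Take any graph of bounded degree with summable weights $w_v>0$ and $w_{\{u,v\}}\lesssim\min(w_u,w_v)$. Put $J=V\sqcup E$, $I_v=\{v\}\cup\{e:e\ni v\}$ and $x_j=w_j^{1/p}$. Use one fixed phase retrieval frame for each window size; such frames are Lipschitz stable [10]. After rescaling each $\Phi_v$ by a factor $\asymp1$, the signal $x$ has exactly the prescribed weights. So Theorem 1(a) is sharp, up to constants, for each such weighted graph.

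**Proposition 4.** *Consider a scheme with $V=\mathbb Z^n$ whose edges have bounded length and include all nearest-neighbour pairs. Suppose $w_v\asymp(1+|v|)^{-\beta}$ with $\beta>n$, and $w_e\gtrsim w_v$ for nearest-neighbour edges $e\ni v$. Then, for small $\varepsilon$,*
$$\Lambda(\varepsilon)\asymp\varepsilon^{\frac{\beta-n}{\beta-n+q}},\qquad q=\begin{cases}1,&\mathbb F=\mathbb R,\\ p,&\mathbb F=\mathbb C.\end{cases}$$
*Under (L) and (G), the same estimate holds for $\omega_f(\varepsilon)$.*

*Proof.* Let $|v|$ denote the maximum norm, and take $R\asymp\varepsilon^{-p/(\beta-n+q)}$.

For the lower bound, use $\theta=\mathbf 1_{\{|v|>R\}}$ over ℝ and $\theta_v=\min(1,(|v|/R-1)_+)$ over ℂ. For large $R$ these functions are admissible, with
$$\|\theta\|_w^p\asymp R^{n-\beta},\qquad\mathcal E(\theta)^p\lesssim R^{n-\beta-q}.$$
Taking the constant in the definition of $R$ large ensures $\mathcal E(\theta)\le\varepsilon$.

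For the upper bound, join $0$ to each $v$ by a coordinatewise monotone nearest-neighbour path within distance $O_n(1)$ of the segment $[0,v]$. Fix a nearest-neighbour edge $e$ at distance $\rho-1$ from the origin.

If the path to $v$ uses $e$, then $r:=|v|\ge\rho-1$, and the direction of $v$ is determined up to $O(1/\rho)$. For each $r$ there are therefore $O(((1+r)/\rho)^{n-1})$ such vertices $v$. Their total weight is
$$\lesssim\rho^{1-n}\sum_{r\ge\rho-1}(1+r)^{n-1-\beta}\lesssim\rho^{1-\beta}\lesssim\rho\,w_e .$$
Let $\theta$ be admissible, and put $\varphi=|\theta-\theta_0|^p$. Summing along the paths gives
$$I:=\sum_{|v|\le R}w_v\varphi_v\lesssim R\sum_{e=\{u,v\}:\ |u|,|v|\le R}w_e|\varphi_u-\varphi_v| .$$
Over ℝ the last sum is at most $\mathcal E(\theta)^p$. Over ℂ it is $\lesssim\mathcal E(\theta)I^{1-1/p}$, as in (3). In both cases $I\lesssim R^q\mathcal E(\theta)^p$. By (2),
$$\|\theta\|_w^p\lesssim R^q\mathcal E(\theta)^p+R^{n-\beta}.$$
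Our choice of $R$ gives the estimate for $\Lambda$. The estimate for $\omega_f$ follows from Theorem 1. ∎

For example, consider the real spline signals with coefficients $|c_k|^p=(1+|k|)^{-\beta}$ in [1, Proposition 3.6], where the bound of [1] is infinite. Their true modulus is $\omega_f(\varepsilon)\asymp\varepsilon^{1-1/\beta}$.

## 5. Proof of Theorem 2

The translations $T_aF(z)=F(z+a)e^{-\bar az-|a|^2/2}$ satisfy
$$|T_aF(z)|e^{-|z|^2/2}=|F(z+a)|e^{-|z+a|^2/2}.$$
They preserve the weighted local norms of $G-\xi F$ and $|G|-|F|$. On a fixed disc about $0$, the measure $\mu$ is comparable to area. So unweighted estimates on such discs transfer to weighted estimates about every $v$, with uniform constants. In particular, the sub-mean-value inequality gives $|F(z)|\lesssim\|F\|e^{|z|^2/2}$.

### 5.1 Gluing and the lower bounds

**Lemma 5.** *Let $\Theta$ be smooth and bounded, with bounded gradient. There is $G\in\mathcal F^p$ such that*
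$$\|G-\Theta F\|_{L^p(\mu)}\le\sqrt{2\pi}\,\|F\bar\partial\Theta\|_{L^p(\mu)}.$$

*Proof.* We use the classical weighted Cauchy kernel (compare [11]). Put $\phi=F\bar\partial\Theta$ and
$$u(z)=\frac1\pi\int\frac{e^{\bar\zeta(z-\zeta)}}{z-\zeta}\,\phi(\zeta)\,dA(\zeta).$$
Then
$$|u(z)|e^{-|z|^2/2}\le\int\frac{e^{-|z-\zeta|^2/2}}{\pi|z-\zeta|}\,|\phi(\zeta)|e^{-|\zeta|^2/2}\,dA(\zeta).$$
The convolution kernel has integral $\sqrt{2\pi}$, so $\|u\|_{L^p(\mu)}\le\sqrt{2\pi}\|\phi\|_{L^p(\mu)}$.

The factor $e^{\bar\zeta(z-\zeta)}$ is entire in $z$ and equals $1$ at $z=\zeta$. Hence $\bar\partial u=\phi$ in the sense of distributions, and $G=\Theta F-u$ is entire. ∎

Let $\chi_v=\chi(\cdot-v)$ be a smooth partition of unity with $\chi$ supported in $D_1$. For bounded $\xi:V\to\mathbb C$, put $\Theta=\sum_u\xi_u\chi_u$. For $z\in\Omega_v$,
$$|\Theta(z)-\xi_v|+|\nabla\Theta(z)|\lesssim\sum_{u:\,z\in\Omega_u}|\xi_u-\xi_v| .$$
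Integration gives
$$\Big(\sum_v\|(\Theta-\xi_v)F\|_v^p\Big)^{1/p}+\|F\nabla\Theta\|_{L^p(\mu)}\lesssim_p\mathcal E(\xi).\tag{4}$$
Lemma 5 and (4) prove **(G) at every $F$**, with $L$ depending only on $p$. Theorem 1(b) and (1) now give the lower bound for $\omega_F$ in (a).

Apply (4) to an admissible $\theta$. Together with (2), it gives
$$\|\theta\|_w\le2\inf_c\|\theta-c\|_w\lesssim(1+\Pi)\mathcal E(\theta).$$
Thus $P\lesssim1+\Pi$.

Finally, let $\theta$ be a test function for $\Pi$, and apply Lemma 5 to $\Theta=e^{it\theta}$ with $t>0$. The resulting $G$ satisfies
$$\delta(F,G)\lesssim\|G-e^{it\theta}F\|_{L^p(\mu)}\lesssim t\|F\nabla\theta\|_{L^p(\mu)}.$$
Since $d\le C(F)\delta$ and $C(F)\ge1$, it follows that
$$\inf_{c\in\mathbb C}\Big\|\Big(\frac{e^{it\theta}-1}{it}-c\Big)F\Big\|_{L^p(\mu)}\lesssim C(F)\,\|F\nabla\theta\|_{L^p(\mu)} .$$
As $t\to0$, the quotient tends uniformly to $\theta$. Replacing $c$ by its real part in the limit gives $\Pi\lesssim C(F)$.

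### 5.2 The upper bound in (a)

For entire functions $F$ and $G$, put
$$s(\rho)=\max_{|z|\le\rho}\max(|F|,|G|),\qquad r(\rho)=\min_{\xi\in\mathbb T}\max_{|z|\le\rho}|G-\xi F| .$$

**Lemma 6.** *There are absolute constants $A$ and $C$ such that, for every integer $k\ge1$ and $R=2A^k$,*
$$r(2)\le C\,\Delta^{\frac k{k+3}}\,s(R)^{\frac3{k+3}},\qquad\text{where }\Delta=\int_{D_R}\big||F|-|G|\big|\,dA .$$

*Proof.* Steps 1 and 2 continue $|G|^2-|F|^2$ analytically off the diagonal, an idea used in [5]. Step 3 iterates over scales to raise the exponent from $1/2$ towards $1$.

*Step 1.* Put $B=6^4$ and $A=2B^2$. For $\Gamma$ entire on $\mathbb C^2$, let
$$m(\rho)=\max_{|z|,|\zeta|\le\rho}|\Gamma(z,\zeta)|,\qquad b=\int_{D_2}|\Gamma(z,\bar z)|\,dA .$$
We claim that
$$m(1)^2\lesssim b\,m(A).\tag{5}$$

Let $\Gamma_n$ consist of the Taylor terms of degree less than $n$ in each variable. Cauchy's estimates give $|\Gamma-\Gamma_n|\le8m(A)(2/A)^n$ for $|z|,|\zeta|\le2$. So the polynomial $Q(x,y)=\Gamma_n(x+iy,x-iy)$ satisfies
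$$\|Q\|_{L^1([-1,1]^2)}\le b+32\,m(A)(2/A)^n .$$

Expand $Q$ in products of Legendre polynomials. There are at most $(2n)^2$ terms, each with a coefficient of modulus at most $(2n)^2\|Q\|_{L^1}$. By Laplace's integral formula, the $j$-th Legendre polynomial is bounded by $3^j$ on the complex unit disc. For complex $|x|,|y|\le1$ we obtain
$$|Q(x,y)|\le(2n)^43^{4n}\|Q\|_{L^1}\le B^n\|Q\|_{L^1}.$$
Substituting $x=(z+\zeta)/2$ and $y=(z-\zeta)/(2i)$ gives
$$m(1)\le B^nb+40B^{-n}m(A).$$
This also holds for $n=0$. Since $b\le4\pi m(A)$, we can choose $n\ge0$ with $B^n\asymp\sqrt{m(A)/b}$. If $b=0$, we let $n\to\infty$. This proves (5).

*Step 2.* Take $\Gamma(z,\zeta)=G(z)\overline{G(\bar\zeta)}-F(z)\overline{F(\bar\zeta)}$. We claim that
$$\tfrac12s(\rho)r(\rho)\le m(\rho)\le2s(\rho)r(\rho).\tag{6}$$
The upper bound follows from the triangle inequality, since replacing $F$ by $\xi F$ does not change $\Gamma$.

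For the lower bound, suppress $\rho$. By symmetry, we may assume $s=|G(a)|>0$ with $|a|\le\rho$. Put $c=\overline{F(a)/G(a)}$, so that $|c|\le1$. Evaluating $\Gamma(z,\bar a)$ and $\Gamma(a,\bar a)$ gives
$$|G-cF|\le m/s\quad\text{on }\overline{D_\rho},\qquad1-|c|^2\le m/s^2 .$$
Replacing $c$ by a nearest unimodular number gives $r\le2m/s$.

*Step 3.* Let $2\le\rho\le R/A$, and apply (5) to $\Gamma(\rho z,\rho\zeta)$. For this function, $b\le2s(A\rho)\Delta$. By (6),
$$s(\rho)^2r(\rho)^2\le C\Delta\,s(A\rho)^2r(A\rho).$$
Put $Y=s^2r$. Since $r$ is nondecreasing, $r(2)Y(\rho)\le C\Delta\,Y(A\rho)$. Iterating over $\rho=2,2A,\dots,2A^{k-1}$ gives
$$r(2)^kY(2)\le(C\Delta)^kY(R).$$
Finally, $r\le2s$ implies $Y(2)\ge r(2)^3/4$ and $Y(R)\le2s(R)^3$. ∎

Up to constants depending on $R$, we can bound $s(R)$ by the $L^p(D_{R+1})$ norms of $F$ and $G$, and $\Delta$ by the $L^p(D_R)$ norm of $|F|-|G|$. Transfer Lemma 6 to each $v$ and sum $p$-th powers. Hölder's inequality and bounded overlap give
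$$\ell(F,G)\le C_{p,k}\,\delta(F,G)^{1-\eta}(\|F\|+\|G\|)^\eta,\qquad\eta=\frac3{k+3}.$$
If $\delta(F,G)\le\varepsilon\le1$, then $\|G\|\le2$, so $\ell\lesssim\varepsilon^{1-\eta}$. Theorem 1(a) and (1) give
$$\omega_F(\varepsilon)\lesssim_{p,k}\varepsilon^{-\eta}(\varepsilon+\Lambda(\varepsilon)).$$
Since $k$ is arbitrary, (a) is proved.

### 5.3 Weak local stability and part (b)

**Lemma 7.** *Let holomorphic functions $H_n\to H\not\equiv0$ and $U_n\to U\not\equiv0$ converge locally uniformly on a disc. Let $t_n>0$, and suppose that $|t_nU_n+H_n|-|t_nU_n|\to0$ in $L^p$ of the disc. Then $H/U$ is constant. Moreover, along a subsequence there are $\xi_n\in\mathbb T$ with $H_n-(\xi_n-1)t_nU_n\to0$ locally uniformly.*

*Proof.* Pass to a subsequence along which the difference of moduli tends to zero almost everywhere and $t_n\to t\in[0,\infty]$.

If $t<\infty$, then $|tU+H|=t|U|$. This forces $t>0$. By the open mapping theorem, $tU+H=\xi tU$ for some $\xi\in\mathbb T$. Take $\xi_n=\xi$.

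If $t=\infty$, the difference of moduli tends to $\operatorname{Re}(H\bar U)/|U|$ wherever $U\ne0$. Hence $\operatorname{Re}(H/U)=0$, so $H=ibU$ for a real constant $b$. Take $\xi_n=e^{ib/t_n}$. ∎

The term containing $\tau$ in the next lemma plays the role of the discarded "bad intervals" in Kovrijkine's argument [12].

**Lemma 8.** *Let $\mathcal K$ be a set of holomorphic functions on $D_3$ that is compact under locally uniform convergence and does not contain the zero function. For each $\tau>0$ there is $C$ such that*
$$\min_{\xi\in\mathbb T}\|F+H-\xi F\|_{L^p(D_2)}\le C\big\||F+H|-|F|\big\|_{L^p(D_3)}+\tau\|H\|_{L^p(D_3)}$$
*for all holomorphic $H\in L^p(D_3)$ and all $F=e^qU$, where $U\in\mathcal K$ and $q$ is any polynomial of degree at most 2.*

*Proof.* Suppose that the inequality fails with $C=n$ for $F_n=e^{q_n}U_n$ and $H_n$. Multiplying both functions by a scalar, we may assume that $\|H_n\|_{L^p(D_3)}=1$ and $e^{q_n(0)}>0$.

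The left side is at most $\|H_n\|_{L^p(D_2)}\le1$. Therefore
$$\|H_n\|_{L^p(D_2)}>\tau,\qquad\big\||F_n+H_n|-|F_n|\big\|_{L^p(D_3)}\to0 .$$
By Montel's theorem and compactness, we may assume $H_n\to H\not\equiv0$ and $U_n\to U\not\equiv0$ locally uniformly. Write $q_n=q_n(0)+\alpha_nz+\beta_nz^2$ and $\rho_n=|\alpha_n|+|\beta_n|$. We pass to further subsequences freely.

*Case 1: $\rho_n$ is bounded.* Then $e^{\alpha_nz+\beta_nz^2}U_n$ converges to a nonzero limit. Lemma 7, with $t_n=e^{q_n(0)}$, shows that the left side of the inequality tends to zero. But it exceeds $\tau$, a contradiction.

*Case 2: $\rho_n\to\infty$.* Then $q_n'/\rho_n$ converges to a nonzero affine function $Q$. Choose a closed disc in $D_3$ on which $H$, $U$ and $Q$ have no zeros. It contains $\gtrsim\rho_n^2$ disjoint discs of radius $1/\rho_n$. So we can select one of them, with centre $z_n\to z_*$, on which the *mean* of $\big||F_n+H_n|-|F_n|\big|^p$ tends to zero.

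Rescale this disc to the unit disc. Uniformly for $|\zeta|\le1$,
$$H_n(z_n+\zeta/\rho_n)\to H(z_*)\ne0,\qquad\frac{F_n(z_n+\zeta/\rho_n)}{|F_n(z_n)|}\to c\,e^{Q(z_*)\zeta},$$
where $|c|=1$. By Lemma 7, with $t_n=|F_n(z_n)|$, the two limits are proportional. This contradicts $Q(z_*)\ne0$. ∎

*Proof of (b).* Suppose $F$ has at most $N$ zeros in each unit disc. The same is true of $T_aF$, which has order at most 2. Denote its zeros by $z_j$. Hadamard's theorem gives
$$T_aF(z)=e^{q(z)}\prod_{|z_j|<4}(z-z_j)\prod_{|z_j|\ge4}E_2(z/z_j),$$
where $\deg q\le2$ and $E_2(u)=(1-u)e^{u+u^2/2}$.

The first product is monic of degree $O(N)$, with zeros in $\overline{D_4}$. For the second, we have $|\log E_2(u)|\lesssim|u|^3$ when $|u|\le3/4$, and $\sum_{|z_j|\ge4}|z_j|^{-3}\lesssim N$. So it equals $e^\psi$ on $D_3$, with $\psi$ holomorphic and $|\psi|\lesssim N$. All products of these two types form a compact family $\mathcal K$, which depends only on $N$ and does not contain zero.

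Given $G\in\mathcal F^p$, multiply it by a unimodular constant so that $H=G-F$ satisfies $\|H\|=d(F,G)$. Apply Lemma 8 to $T_vF$ and $T_vH$, and sum over $v$. This gives
$$\ell(F,G)\le C_{\tau,N,p}\,\delta(F,G)+C_p\,\tau\,d(F,G).$$
Since $\tau$ is arbitrary, (W) holds. Theorem 1(c), Theorem 1(d) and Theorem 2(a) now yield
$$h>0\ \Rightarrow\ C(F)<\infty\ \Rightarrow\ \Pi<\infty\ \Rightarrow\ P<\infty\ \Rightarrow\ h>0.\qquad∎$$

### 5.4 Part (c)

By Theorem 1, (1) and Theorem 2(a), it suffices to prove (L) with $C_0=C_0(p,M)$.

Each $T_vF$ is a constant multiple of a function $e^{\alpha z}U$, where $U$ lies in the compact family
$$\mathcal K=\Big\{U\text{ holomorphic on }D_7:\ \sup_{D_1}|U|=1,\ \sup_{D_7}|U|\le M\Big\}.$$
Fix $G\in\mathcal F^p$. All local norms in this subsection are taken with respect to $\mu$. Put
$$r_v=\min_{\xi\in\mathbb T}\|G-\xi F\|_v,\qquad\tilde r_v=\min_{\xi\in\mathbb T}\|G-\xi F\|_{L^p(D(v,3))},$$
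and let $\xi_v$ attain $r_v$. Apply Lemma 8 about $v$ with $H=\bar\xi G-F$, where $\xi$ attains $\tilde r_v$. This gives
$$r_v\le C_{\tau,p,M}\big\||F|-|G|\big\|_{L^p(D(v,3))}+C_p\,\tau\,\tilde r_v .\tag{7}$$
We claim that
$$\tilde r_v\lesssim_{p,M}\sum_{|u-v|_\infty\le3}r_u .\tag{8}$$

After translating and scaling, assume $v=0$ and $F=e^{\alpha z}U$ with $U\in\mathcal K$. Let $S=\{u\in V:|u|_\infty\le3\}$, and let $u_*$ be a corner of $S$ maximizing $\operatorname{Re}(\alpha u)$. Each $u\in S$ is joined to $u_*$ by a simple nearest-neighbour path $u=u_0,u_1,\dots,u_*$ in $S$ along which $\operatorname{Re}(\alpha u_i)\ge\operatorname{Re}(\alpha u)$.

Put $t=\operatorname{Re}(\alpha u)+\frac34|\alpha|$. On $D(u,3/4)$ we have $|F|\le Me^t$. Each $D(u_i,1)\subset D_6$ contains a disc of radius $1/8$ on which $\operatorname{Re}(\alpha z)\ge t$. By compactness, the norm of $U$ on any such disc is $\gtrsim_{p,M}1$. Hence
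$$\|F\|_{L^p(D(u,3/4))}\lesssim\|F\|_{L^p(D(u_i,1))}.$$
Since $D(u_i,1)\subset\Omega_{u_i}\cap\Omega_{u_{i+1}}$, we also have
$$|\xi_{u_i}-\xi_{u_{i+1}}|\,\|F\|_{L^p(D(u_i,1))}\le r_{u_i}+r_{u_{i+1}} .$$
Summing along the path gives
$$\|G-\xi_{u_*}F\|_{L^p(D(u,3/4))}\lesssim\sum_{u'\in S}r_{u'}.$$
The discs $D(u,3/4)$ with $u\in S$ cover $D_3$, so (8) follows.

Taking $\ell^p$ norms in (7) and (8) gives $\ell\le C'_{\tau,p,M}\,\delta+C_{p,M}\,\tau\ell$. Since $\ell<\infty$, choosing $\tau$ small proves (L). ∎

### 5.5 Part (d)

The translates $F(a+\cdot)$ lie in one finite-dimensional space of entire functions, on which all norms are equivalent. Thus $F$ is tame, with $\alpha=0$. By (c) and Theorem 1(c), it remains to show that $h>0$.

Let $Z_u$ be the unit square centred at $u\in V$, and put $m_u=\int_{Z_u}|F|^p\,d\mu$. For $u\ne0$, let $u'$ be a nearest neighbour obtained by moving a coordinate of largest modulus one step towards zero.

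For large $|u|$ we have $\operatorname{dist}(0,Z_{u'})\le\operatorname{dist}(0,Z_u)-\frac12$. So $Z_{u'}$ contains a square of side $1/8$ on which $|z|\le\operatorname{dist}(0,Z_u)-\frac14$. By equivalence of norms, the unweighted integral of $|F|^p$ over that square is $\gtrsim_F\int_{Z_u}|F|^p\,dA$. The Gaussian weight therefore forces $m_{u'}/m_u\to\infty$ as $|u|\to\infty$.

Choose a finite box $V_0\ni0$ such that $w(V_0)>w(V)/2$ and $m_{u'}\ge8m_u$ for all $u\notin V_0$. Let $S\subset V$ satisfy $w(S)\le w(V)/2$.

Suppose first that $S$ meets $V_0$. It cannot contain $V_0$, so $\partial S$ includes one of the finitely many edges inside $V_0$. These edges have positive weight, so $w(\partial S)\gtrsim_Fw(S)$.

Now suppose that $S\cap V_0=\emptyset$, and let $u\in S$. If $u'\in S$, we use $m_u\le m_{u'}/8$. If $u'\notin S$, then $\{u,u'\}\in\partial S$, and $m_u\le w_{\{u,u'\}}$ because $Z_u\subset\Omega_u\cap\Omega_{u'}$. The map $u\mapsto u'$ is at most four-to-one, so
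$$m(S)\le\tfrac12m(S)+w(\partial S).$$
Finally, for $v\in S$, each point of $\Omega_v$ lies in some $Z_u$. Either $u\in S$, or the point lies in the overlap belonging to the edge $\{u,v\}\in\partial S$. Hence
$$w(S)\le16\,m(S)+w(\partial S)\le33\,w(\partial S).$$
Thus $h>0$, which completes the proof of Theorem 2. ∎
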